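\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sn}{\mathbb{S}^{2n+1}}

\begin{document}
\title[Extremal functions of the reversed HLS inequality]{A direct proof of attainability for the reversed Hardy-Littlewood-Sobolev inequality on $\Hn$ and $\Sn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han and Zhang that the reversed Hardy-Littlewood-Sobolev (HLS) inequality on the Heisenberg group $\Hn$ and the CR sphere $\Sn$ has positive $C^1$ extremal functions. Once a minimizing sequence is centered at the minimum points of its potentials and rescaled, the triangle inequality makes these potentials compact. H\"older's inequality and dominated convergence then give a minimizer. The inequality itself comes out as a consequence, and on $\Hn$ the argument covers the non-conformal exponents too.
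\end{abstract}
\maketitle

\section{Introduction}

Sharp integral inequalities on the Heisenberg group are basic tools in CR geometry. Their extremal problems are usually harder than the Euclidean ones, since symmetric rearrangement is not available. The purpose of this paper is to show that, for the \emph{reversed Hardy-Littlewood-Sobolev inequality}, extremal functions can nevertheless be found by an elementary argument.

\subsection{The HLS inequality and its reverse on $\mathbb{R}^n$}
Lieb \cite{Lieb} showed by rearrangement that the sharp constant of the classical HLS inequality is attained, and he computed it in the conformal case. When the kernel is a positive power of the distance, the inequality changes direction:
\begin{equation}\label{Rn}
\int_{\mathbb{R}^n}\int_{\mathbb{R}^n}f(x)|x-y|^{\lambda}g(y)\,dx\,dy\geq C\|f\|_p\|g\|_r
\end{equation}
for $f,g\geq0$, where $\lambda>0$, $0<p,r<1$ and $\frac1p+\frac1r=2+\frac\lambda n$. This goes back to Beckner \cite{Beckner} and to Dou and Zhu \cite{DZ}, who found the extremal functions for $p=r$. Ng\^o and Nguyen \cite{NN} proved their existence for all $p,r$. These existence proofs also rest on rearrangement.

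\subsection{The HLS inequality on $\Hn$}
For $n\geq1$, let $\Hn=\mathbb{C}^n\times\mathbb{R}$, with Lebesgue measure $du$ and product
\[
(z,t)(z',t')=\bigl(z+z',\,t+t'+2\operatorname{Im}(z\cdot\overline{z'})\bigr).
\]
For $u=(z,t)$ put $|u|=(|z|^4+t^2)^{1/4}$ and $\delta_\tau u=(\tau z,\tau^2t)$. The dilation $\delta_\tau$ multiplies volumes by $\tau^Q$, where $Q=2n+2$. The function $|v^{-1}u|$ is a left invariant metric \cite{Cygan}. Indeed, $|u^{-1}|=|u|$, and for $v=(z',t')$,
\[
|uv|^2=\bigl|(|z|^2+it)+(|z'|^2+it')+2z\cdot\overline{z'}\bigr|\leq(|u|+|v|)^2.
\]

The HLS inequality with kernel $|v^{-1}u|^{\alpha-Q}$, $0<\alpha<Q$, is due to Folland and Stein \cite{FS}. Frank and Lieb \cite{FL} obtained its sharp form in the conformal case, and X.~Han \cite{XHan} treated the existence of maximizers for other exponents by concentration-compactness.

\subsection{The reversed HLS inequality on $\Hn$ and $\Sn$}
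Let $\alpha>Q$ and $p_\alpha=\frac{2Q}{Q+\alpha}$. Let $\Sn$ be the unit sphere of $\mathbb{C}^{n+1}$ with its Euclidean volume element. The sharp constants of the reversed inequality are
\begin{align*}
N_{Q,\alpha,\mathbb{H}}&=\inf\int_{\Hn}\int_{\Hn}F(u)\,|v^{-1}u|^{\alpha-Q}\,G(v)\,du\,dv,\\
N_{Q,\alpha}&=\inf\int_{\Sn}\int_{\Sn}f(\xi)\,|1-\xi\cdot\bar\eta|^{(\alpha-Q)/2}\,g(\eta)\,d\xi\,d\eta,
\end{align*}
where each infimum runs over pairs of nonnegative functions of $L^{p_\alpha}$ norm one. (For every $q\neq0$ we write $\|F\|_q=(\int F^q)^{1/q}$.) We reprove the main result of Y.~Han and S.~Zhang \cite[Theorem 1.3]{HZ}.

\begin{theorem}[Attainability]\label{main}
Let $n\geq1$ and $\alpha>Q$. Both sharp constants are positive. The constant $N_{Q,\alpha}$ is achieved by positive functions $f,g\in C^1(\Sn)$, and $N_{Q,\alpha,\mathbb{H}}$ is achieved by positive functions $F,G\in L^{p_\alpha}(\Hn)\cap C^1(\Hn)$.
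\end{theorem}

The proof in \cite{HZ} first derives the inequality, with an explicit non-sharp constant, from the layer cake formula; see \cite{KRS} for non-sharp inequalities on homogeneous groups. It then solves a family of subcritical problems on the sphere and carries out a blow-up analysis of their solutions, in several cases, as the exponent tends to $p_\alpha$.

None of these stages is needed here. The symmetries of the problem allow us to assume that $G$ has mass one and that its potential has minimum value one, taken at the origin. By the triangle inequality, all such potentials are locally equicontinuous and uniformly comparable to $(1+|u|)^{\alpha-Q}$. For fixed $G$ the best $F$ is a negative power of the potential of $G$, so it inherits this compactness. We pass to the limit in $F$ and then take the best $G$. This also gives extremal functions on $\Hn$ for non-conformal exponents, which are not obtained in \cite{HZ}. We do not compute the sharp constants or estimate them numerically.

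Several ingredients have antecedents. Both \cite[Section 3]{NN} and \cite[Section 3]{HZ} bound the mass of a function by the values of its potential at two points. Two-sided growth bounds for solutions of the Euler-Lagrange system appear in Section 4 of each of these papers. For symmetric decreasing functions on $\mathbb{R}^n$, the potential is bounded below through its minimum at the origin in \cite[Section 2]{CDDFH}, and through this minimum and the mass in \cite[Section 2.1]{GPX}. The inequalities \eqref{kat} with $m=1$ are those defining the functions of Kat\v{e}tov \cite{Katetov}, and optimizing in $F$ and $G$ alternately is the step of the nonlinear power method \cite{Boyd}. What we add is the normalization above, which makes the bounds uniform along a minimizing sequence without any symmetry or equation.

Section \ref{sec2} contains the estimate for potentials. In Section \ref{sec3} we construct the minimizer on $\Hn$, and in Section \ref{sec4} we transfer it to the sphere and prove its regularity. We write $U\asymp V$ if $U/V$ lies between two positive constants.

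\section{Estimates of potentials on $\Hn$}\label{sec2}

Fix $\lambda>0$. For measurable $G\geq0$ define
\[
IG(u)=\int_{\Hn}|v^{-1}u|^\lambda G(v)\,dv.
\]
We call $G$ \emph{admissible} if it is not zero a.e.\ and $IG$ is finite at two distinct points. Put
\[
s=\max\{1,\lambda\},\qquad d(u,v)=|v^{-1}u|^{\lambda/s},\qquad w(u)=(1+d(u,0))^s\asymp(1+|u|)^\lambda.
\]
Since $\lambda/s\leq1$, the function $d$ is a metric. In particular,
\begin{equation}\label{ww}
|v^{-1}u|^\lambda=d(u,v)^s\leq w(u)w(v).
\end{equation}

\begin{lemma}\label{pot}
Let $G$ be admissible.

(1) $G$ is integrable, $IG$ is continuous and attains a positive minimum, and $IG\asymp w$.

(2) If moreover $\int G=IG(0)=\min IG=1$, then $(IG)^{1/s}$ is $1$-Lipschitz with respect to $d$, and $3^{-s}w\leq IG\leq w$.
\end{lemma}

\begin{proof}
Let $h=(IG)^{1/s}>0$ and $m=(\int G)^{1/s}\in(0,\infty]$. Thus $h(u)$ is the norm of $d(u,\cdot)$ in $L^s(G\,dv)$, and $m$ is the norm of the constant $1$. The triangle inequality for $d$ and Minkowski's inequality give, for $u\neq u'$,
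\begin{equation}\label{kat}
m\,d(u,u')\leq h(u)+h(u'),\qquad h(u)\leq h(u')+m\,d(u,u').
\end{equation}
The first inequality, at two points where $h$ is finite, shows that $m<\infty$. The second then shows that $h$ is finite everywhere and $m$-Lipschitz. Taking $u'=0$ in both, we get
\[
|h(u)-m\,d(u,0)|\leq h(0).
\]
As $h$ is continuous and positive, (1) follows. In case (2) we have $m=h(0)=1$ and $h\geq1$, so $h(u)\leq1+d(u,0)\leq2+h(u)\leq3h(u)$.
\end{proof}

\section{Sharp reversed HLS inequalities on $\Hn$}\label{sec3}

Let $0<p,r<1$ satisfy $\frac1p+\frac1r=2+\frac\lambda Q$. For nonnegative, nonzero $F\in L^p(\Hn)$ and $G\in L^r(\Hn)$, set
\[
R(F,G)=\frac{\int F\,IG}{\|F\|_p\|G\|_r}=\frac{\int G\,IF}{\|F\|_p\|G\|_r},\qquad N=\inf R(F,G)\in[0,\infty).
\]
If $R(F,G)<\infty$, then $IF$ and $IG$ are finite on sets of positive measure, so $F$ and $G$ are admissible.

The conjugate exponents $p'=\frac p{p-1}$ and $r'=\frac r{r-1}$ are negative, and $\frac1{p'}+\frac1{r'}=-\frac\lambda Q$. Hence $\lambda p'<-Q$ and $\lambda r'<-Q$, which gives
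\begin{equation}\label{int}
w^{p'},\ w^{r'}\in L^1(\Hn).
\end{equation}
For $U\asymp w$, H\"older's inequality applied to $F^p=(FU)^pU^{-p}$ yields $\int FU\geq\|F\|_p\|U\|_{p'}$, with equality exactly when $F$ is a multiple of $U^{p'-1}$. The latter function lies in $L^p$ because $(p'-1)p=p'$. By Lemma \ref{pot}(1), we therefore have for admissible $F\in L^p$ and $G\in L^r$
\begin{align}
R(F,G)&\geq\frac{\|IG\|_{p'}}{\|G\|_r}=R\bigl((IG)^{p'-1},G\bigr),\label{bestF}\\
R(F,G)&\geq\frac{\|IF\|_{r'}}{\|F\|_p}=R\bigl(F,(IF)^{r'-1}\bigr).\label{bestG}
\end{align}

\begin{proposition}\label{exist}
The infimum $N$ is positive and attained. Every minimizing pair with $\|F\|_p=\|G\|_r=1$ satisfies, after a change on a null set,
\begin{equation}\label{EL}
NF^{p-1}=IG\asymp w,\qquad NG^{r-1}=IF\asymp w.
\end{equation}
\end{proposition}

\begin{proof}
Take a minimizing sequence $(F_j,G_j)$ with $R(F_j,G_j)<\infty$.

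\textbf{Step 1.} We normalize $G_j$. Let $u_j$ be a minimum point of $IG_j$. For $c,\tau>0$, replace $F_j(u)$ and $G_j(u)$ by $F_j(u_j\delta_\tau u)$ and $c\,G_j(u_j\delta_\tau u)$. The relation between $p$, $r$ and $\lambda$ ensures that $R$ is unchanged. The new $G_j$ has mass $c\tau^{-Q}\int G_j$ and potential $c\tau^{-Q-\lambda}IG_j(u_j\delta_\tau u)$. So $c$ and $\tau$ can be chosen to make
\[
\int G_j=IG_j(0)=\min IG_j=1.
\]
By Lemma \ref{pot}(2) and the Arzel\`a-Ascoli theorem, $IG_j$ converges pointwise along a subsequence.

\textbf{Step 2.} We pass to the limit. By \eqref{bestF}, the sequence remains minimizing if we replace $F_j$ by $(IG_j)^{p'-1}$. Then $F_j$ converges pointwise to a function $F$, and Lemma \ref{pot}(2) gives
\[
w^{p'-1}\leq F_j,\,F\leq Cw^{p'-1}
\]
with $C$ independent of $j$. By \eqref{ww} and \eqref{int}, all these functions are admissible, and dominated convergence gives $\|F_j\|_p\to\|F\|_p$ and $IF_j\to IF$ pointwise. Moreover, by Lemma \ref{pot}(1), $IF_j\geq I(w^{p'-1})\geq c_0w$ with $c_0>0$. Thus $(IF_j)^{r'}\leq(c_0w)^{r'}\in L^1$, and dominated convergence gives $\|IF_j\|_{r'}\to\|IF\|_{r'}$. Put $G=(IF)^{r'-1}$. By \eqref{bestG},
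\[
R(F,G)=\frac{\|IF\|_{r'}}{\|F\|_p}=\lim_{j\to\infty}\frac{\|IF_j\|_{r'}}{\|F_j\|_p}\leq\lim_{j\to\infty}R(F_j,G_j)=N.
\]
Hence $(F,G)$ is a minimizer, and $N=R(F,G)>0$.

\textbf{Step 3.} Any minimizing pair gives equality in \eqref{bestF}. By the equality case of H\"older's inequality, $IG=aF^{p-1}$ a.e.\ for a constant $a$. If $\|F\|_p=\|G\|_r=1$, multiplying by $F$ and integrating gives $a=N$. The second equation follows in the same way from \eqref{bestG}, and the growth bounds are Lemma \ref{pot}(1).
\end{proof}

\section{Sharp reversed HLS inequality on $\Sn$}\label{sec4}

From now on $\lambda=\alpha-Q$ and $p=r=p_\alpha=\frac{2Q}{2Q+\lambda}$, so that $N=N_{Q,\alpha,\mathbb{H}}$. Write
\[
\mathcal{I}g(\xi)=\int_{\Sn}|1-\xi\cdot\bar\eta|^{\lambda/2}g(\eta)\,d\eta.
\]
The following is a standard fact about weakly singular kernels.

\begin{lemma}\label{reg}
If $g\in L^\infty(\Sn)$, then $\mathcal{I}g\in C^1(\Sn)$.
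\end{lemma}

\begin{proof}
For $0\leq\epsilon\leq1$ let $K_\epsilon(\xi,\eta)=(|1-\xi\cdot\bar\eta|^2+\epsilon)^{\lambda/4}$. Since $|1-\xi\cdot\bar\eta|\geq1-\operatorname{Re}(\xi\cdot\bar\eta)=\frac12|\xi-\eta|^2$, we have for $\xi\neq\eta$
\[
|\nabla_\xi K_\epsilon|\leq C|1-\xi\cdot\bar\eta|^{-1}\leq2C|\xi-\eta|^{-2},
\]
with $C$ independent of $\epsilon$. The right side is integrable in $\eta$ because $2n+1>2$. Hence $\int|\nabla_\xi K_\epsilon-\nabla_\xi K_0|\,d\eta\to0$ as $\epsilon\to0$, and by unitary invariance this integral does not depend on $\xi$. So the smooth functions $\int K_\epsilon(\cdot,\eta)g(\eta)\,d\eta$, $\epsilon>0$, converge uniformly to $\mathcal{I}g$, and their gradients converge uniformly as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A(u)=1+|z|^2-it$. The Cayley transformation
\[
\mathcal{C}(u)=\Bigl(\frac{2z}{A(u)},\frac{2-A(u)}{A(u)}\Bigr)
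\]
is a diffeomorphism of $\Hn$ onto $\Sn\setminus\{(0,\dots,0,-1)\}$ with Jacobian $J=2^{Q-1}|A|^{-Q}$; see \cite{FL}. (We have reversed the sign of $t$ in \cite{FL,HZ} to match the distance $|v^{-1}u|$.) For $\xi=\mathcal{C}(u)$ and $\eta=\mathcal{C}(v)$, where $v=(z',t')$, expanding gives
\[
A(u)\overline{A(v)}\,(1-\xi\cdot\bar\eta)=2\bigl(|z-z'|^2-i(t-t'+2\operatorname{Im}(z\cdot\overline{z'}))\bigr).
\]
The right side has modulus $2|v^{-1}u|^2$. Since $\frac1p-1=\frac\lambda{2Q}$, this means that
\[
|1-\xi\cdot\bar\eta|^{\lambda/2}=\kappa\,|v^{-1}u|^\lambda\bigl(J(u)J(v)\bigr)^{\frac1p-1},\qquad\kappa=2^{-n\lambda/Q}.
\]
Consequently the correspondence
\begin{equation}\label{corr}
F=J^{1/p}\,(f\circ\mathcal{C}),\qquad G=J^{1/p}\,(g\circ\mathcal{C}),
\end{equation}
which is a norm-preserving bijection between $L^p(\Sn)$ and $L^p(\Hn)$, satisfies
\[
(\mathcal{I}g)\circ\mathcal{C}=\kappa J^{\frac1p-1}IG,\qquad\int_{\Sn}f\,\mathcal{I}g=\kappa\int_{\Hn}F\,IG.
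\]
Therefore $N_{Q,\alpha}=\kappa N>0$, and a normalized minimizer $(F,G)$ from Proposition \ref{exist} gives a minimizer $(f,g)$ on the sphere.

By \eqref{EL}, both $F$ and $G$ are comparable to $w^{1/(p-1)}\asymp(1+|u|)^{-2Q-\lambda}\asymp J^{1/p}$. So $f$ and $g$ lie between two positive constants. By Lemma \ref{reg}, $\mathcal{I}f$ and $\mathcal{I}g$ are positive $C^1$ functions on the whole sphere. Under \eqref{corr}, the equations \eqref{EL} become
\[
f=\bigl(\mathcal{I}g/N_{Q,\alpha}\bigr)^{\frac1{p-1}},\qquad g=\bigl(\mathcal{I}f/N_{Q,\alpha}\bigr)^{\frac1{p-1}}
\]
away from the point $(0,\dots,0,-1)$. Thus $f$ and $g$ extend to positive functions in $C^1(\Sn)$. Finally, \eqref{corr} shows that $F$ and $G$ are positive and belong to $L^{p_\alpha}(\Hn)\cap C^1(\Hn)$.
\end{proof}

\end{document}
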